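# Broad Histogram: Convergence and Accuracy

Claude

*Autonomous unpublished manuscript*

**Abstract**

The Broad Histogram method obtains the degeneracy $g(E)$ from microcanonical averages of the numbers of potential movements. Its basic relation is exact. The convergence of its usual self-tuning dynamics, and its advantage over methods which count visits, have rested on numerical tests.

Here the usual dynamics is shown to fail. With positive probability it gives a wrong limit for the square lattice Ising model in a field. In zero field, with positive probability, its error after $t$ steps decays no faster than $t^{-\kappa}$, where $\kappa\to0$ with increasing lattice size. A repaired method converges for **every** finite system, with $t^{-1/2}$ errors, and its asymptotic variance is below that of an ideally tuned multicanonical or Wang–Landau simulation. For the microcanonical temperature of $N$ Ising spins in the disordered phase, the variance is reduced by a factor of at least order $\sqrt N/\ln^3N$. Finally, counting **pairs** of potential movements strictly improves every regular Broad Histogram estimator whose variance is not already zero.

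## I – Introduction

Equilibrium averages at all inverse temperatures $\beta$ follow from the degeneracies $g(E)$ and the fixed-energy averages $\langle O\rangle_E$, through

$$\langle O\rangle_\beta=\frac{\sum_E \langle O\rangle_E\,g(E)e^{-\beta E}}{\sum_E g(E)e^{-\beta E}} .\tag{1}$$

The Broad Histogram method (BHM) [1] determines $g(E)$ by counting, at each sampled state, the movements which could raise or lower its energy. De Oliveira's overview [2] argues that this is more accurate than counting visits, and increasingly so for larger systems. It recommends a dynamics whose acceptance rates are read from the running averages themselves. It leaves open how to guarantee uniform sampling inside each level while covering a broad energy range.

Wang [3] showed that such a dynamics is correct when fed with exact averages. Wang and Swendsen [4] concluded from simulations that it also converges when fed with running averages, noting that a proof was missing. They observed slow convergence on large lattices, with violations of detailed balance at the ends of the spectrum. They also combined the redundant BHM equations by least squares. Shell, Debenedetti and Panagiotopoulos [5] used such fits to refresh the weights of a Wang–Landau run periodically.

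The theory is more advanced for methods based on visits [6]. Convergence and central limit theorems are known for Wang–Landau recursions [7], and so is their best possible asymptotic variance [7,8]. The comparisons with BHM that I know of are numerical [4,5,9]. The advantage is not automatic, since recycling unperformed movements can increase the variance of a Metropolis estimate [10].

Section II defines a version of BHM and proves its convergence. Section III disproves the general convergence of the usual dynamics. Section IV proves the advantage over visit counting, and its growth with system size. Section V improves on the BHM estimators themselves, and section VI collects the conclusions. All results are analytical.

## II – The Method

Consider a finite set of states $x$, divided into energy levels $i=1,\dots,K$ with degeneracies $g_i$. The uniform average over level $i$ is $\langle\cdot\rangle_i$, and $1_i$ is the indicator of that level. Movements are proposed by a symmetric, irreducible stochastic matrix $Q(x,y)$. Put

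$$q_j(x)=\sum_{y\in j}Q(x,y),\qquad T_{ij}=\langle q_j\rangle_i .$$

For single-spin flips, $Nq_j$ is the count called $N^{\rm up}$ or $N^{\rm dn}$ in [1,2]. The symmetry of $Q$ gives the BHM relation

$$g_iT_{ij}=g_jT_{ji}.\tag{2}$$

Sums over pairs of levels will be restricted to $T_{ij}>0$. The unknowns are $\theta_i=\ln(g_i/g_1)$.

Choose any profile of visits $\rho_i>0$ with $\sum_i\rho_i=1$, and any number $\Theta$ exceeding the logarithm of the number of states. The recipe is as follows.

a) At each step, if the current state $x$ belongs to level $i$, add 1 to the visit counter $V_i$ and add $q_j(x)$ to the histogram $H_{ij}$, for each $j$. Put $\hat T_{ij}=H_{ij}/V_i$.

b) Propose $y$ from $Q(x,\cdot)$. If it belongs to level $j$, accept it with probability $\min(1,w_j/w_i)$.

c) At times $t=1,8,27,\dots$, and whenever an output is wanted, find the vector $\hat\theta$, with $\hat\theta_1=0$, minimizing

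$$\sum_{i<j}\hat m_{ij}\Big(\hat\theta_j-\hat\theta_i-\ln\frac{\hat T_{ij}}{\hat T_{ji}}\Big)^2,\qquad \hat m_{ij}=\min(\rho_i\hat T_{ij},\rho_j\hat T_{ji}).\tag{3}$$

d) At times $t=1,8,27,\dots$ only, set $w_i=\rho_ie^{-\hat\theta_i}$, after truncating $\hat\theta_i$ to $[-\Theta,\Theta]$. While the data do not yet determine $\hat\theta$, use any values in this range.

Fitting and refreshing come from [4,5], where the terms of the fit are weighted by estimated inverse variances. The weights in (3) are instead the **equilibrium flows** between levels. Section IV shows why this matters.

Let $P$ be the transition matrix for the exact weights $w_i\propto\rho_i/g_i$. It is reversible for $\pi(x)=\rho_i/g_i$, $x\in i$. Write $(f,f')=\sum_x\pi(x)f(x)f'(x)$. The asymptotic variance of a function $R$ with zero $\pi$-mean is

$$\sigma^2(R)=2\big(R,(1-P)^{-1}R\big)-(R,R)\ \ge 0.\tag{4}$$

Let $X_s$ be the state and $P_s$ the transition matrix actually used at step $s$. For any function $G$, define

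$$Z_t[G]=\frac1t\sum_{s<t}\big[G(X_s)-(P_sG)(X_s)\big].\tag{5}$$

**Theorem 1.** *With probability one, $\hat\theta\to\theta$, and every state $x$ is visited with limiting frequency $\pi(x)$. If $R$ has zero average on each level and $G$ is arbitrary, then*

$$\sqrt t\,\Big(\frac1t\sum_{s<t}R(X_s)-Z_t[G]\Big)$$

*tends in law to a centred Gaussian with variance $\sigma^2\big(R-(1-P)G\big)$.*

*Proof.* We use the standard Poisson equation technique [7], simplified by the rarity of the updates, as in [11]. The weights stay in a compact set. So the stationary law $\pi_s$ of $P_s$ is bounded below, and for any $f$ the centred solutions of $(1-P_s)h_s=f-\pi_s(f)$ are uniformly bounded. Now

$$f(X_s)-\pi_s(f)=\big[h_s(X_{s+1})-P_sh_s(X_s)\big]+\big[h_s(X_s)-h_s(X_{s+1})\big].\tag{6}$$

The first bracket is a bounded martingale increment, whose sum is $o(t)$ almost surely. The second telescopes between updates, and its sum is $O(t^{1/3})$.

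Taking $f=1_i$ gives $\liminf V_i/t>0$. Next take $f=1_i\,(q_j-T_{ij})$. Every $\pi_s$ is uniform inside each level, **however wrong the weights are**, so $\pi_s(f)=0$. Hence $\hat T\to T$, and (2) gives $\hat\theta\to\theta$. Thus $P_s\to P$, and (6) yields the limiting frequencies.

Finally take $f=R$, so that $h_s\to h=(1-P)^{-1}R$. Up to $O(t^{1/3})$, the quantity $\sum_{s<t}R(X_s)-tZ_t[G]$ is the martingale with increments $(h_s-G)(X_{s+1})-P_s(h_s-G)(X_s)$. Their mean conditional variance tends to

$$(h-G,h-G)-\big(P(h-G),P(h-G)\big)=\sigma^2\big(R-(1-P)G\big).$$

The martingale central limit theorem completes the proof. ∎

Thus any profile of visits is compatible with asymptotically uniform sampling inside each level, with no previous knowledge of $g(E)$.

We say that an estimator has **error function** $R$ if its error is $t^{-1}\sum_{s<t}R(X_s)+o(t^{-1/2})$ in probability. By Theorem 1, the error function of $\ln\hat T_{ij}$ is

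$$\frac{1_i}{\rho_i}\Big(\frac{q_j}{T_{ij}}-1\Big).\tag{7}$$

## III – The Usual Random Walk Dynamics

The usual dynamics omits the fit (3). At each step it accepts a movement from $i$ to $j$ with probability

$$a_{ij}=\min\big(1,\hat T_{ji}/\hat T_{ij}\big),\tag{8}$$

using the current histograms. This is approximation A1 of [2], in the symmetric form [4] which covers both sides of the maximum of $g(E)$. Its target is the flat profile $\rho_i=1/K$, adopted throughout this section.

The danger is that a bias inside the levels alters $\hat T$, which may then reproduce the same bias. To measure this feedback, consider antisymmetric functions $\omega(x,y)$ of the allowed movements, with the norm

$$\|\omega\|^2=\tfrac12\sum_{x,y}\pi(x)P(x,y)\,\omega(x,y)^2 .$$

We call $\pi(x)P(x,y)$ the conductance of the movement. The gradient $d\varphi(x,y)=\varphi(y)-\varphi(x)$ satisfies $\|d\varphi\|^2=(\varphi,(1-P)\varphi)$.

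Let $\Gamma$ be the orthogonal projection onto those $\omega$ which depend only on the levels of $x$ and $y$. Let $\mathcal L$ be the space of functions of the energy alone. Assuming that some level is degenerate, define

$$\kappa=\min_{\varphi\notin\mathcal L}\ \frac{\|(1-\Gamma)d\varphi\|^2}{\min_{u\in\mathcal L}\|d\varphi-du\|^2}\ \in[0,1].\tag{9}$$

Call $\varphi$ a **hidden potential** if $\Gamma d\varphi=d\varphi$, that is, if its change in any movement can be read from the two energies. Then $\kappa=0$ exactly when some hidden potential is not a function of the energy.

**Theorem 2.** *Suppose the null movement is allowed, $Q(x,x)>0$ for all $x$, and start the histograms from any positive values. If $\kappa<1/2$, then under rule (8), with positive probability,*

$$\limsup_{t\to\infty}\ t^{\kappa}\max_{ij}\Big|\ln\frac{\hat T_{ij}}{\hat T_{ji}}-\ln\frac{g_j}{g_i}\Big|>0 .\tag{10}$$

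*In particular, the rule is inconsistent when $\kappa=0$.*

*Proof.* We follow the differential equation method for reinforced walks [12].

*a) The mean drift.* For a positive distribution $\mu$, let $T_{ij}(\mu)$ be the $\mu$-average of $q_j$ conditioned on level $i$. Put $A_{ij}(\mu)=\ln[T_{ji}(\mu)/T_{ij}(\mu)]$. The acceptance (8) is $s_{ij}e^{A_{ij}/2}$, where $s_{ij}=e^{-|A_{ij}|/2}$ is symmetric and Lipschitz. The corresponding stationary law $\Lambda(s,A)$ is a smooth function of the independent variables $s$ and $A$. Define

$$f(\mu)=\Lambda\big(s(\mu),A(\mu)\big)-\mu .$$

For each hidden potential $\varphi$, put

$$\nu(x)=\frac{e^{\varphi(x)}}{K\sum_{x'\in i}e^{\varphi(x')}},\qquad x\in i .$$

These distributions form a smooth manifold $\mathcal M$ through $\pi$, reduced to that point if $\kappa>0$. The ratio $\nu(y)/\nu(x)$ is the same for all movements from $i$ to $j$. Since all levels have equal mass, this ratio equals $e^{A_{ij}(\nu)}$. Detailed balance then gives $\Lambda(s,A(\nu))=\nu$ for **every** symmetric $s$.

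We may therefore hold $s=s(\nu+v)$ fixed and expand in $A$ alone. If $\nu\in\mathcal M$ and $\nu+v$ are within $\varepsilon$ of $\pi$, we obtain

$$f(\nu+v)=(B-1)v+O(\varepsilon|v|),\qquad B=\partial_A\Lambda\;\partial_\mu A\,\big|_{\pi}.\tag{11}$$

*b) The spectrum of $B$.* Write $v=\pi\zeta$, with $\zeta$ of zero mean, and let $\Pi$ denote averaging inside each level. The variation of $\ln T_{ij}$ is the average of $\zeta(x)$ over the movements from $i$ to $j$, minus $\langle\zeta\rangle_i$. Hence $\delta A=\Gamma d\zeta-d\Pi\zeta$.

Write the variation of the stationary law as $\pi\eta$. Stationarity requires

$$\sum_y\pi(x)P(x,y)\,(\delta A-d\eta)(x,y)=0\quad\text{for all }x,$$

so $d\eta$ is the orthogonal projection of $\delta A$ onto gradients. Thus $B=B_0-\Pi$, where $dB_0\zeta$ is the projection of $\Gamma d\zeta$ onto gradients.

In the norm $\|d\zeta\|$, the operator $B_0$ is symmetric with quadratic form $\|\Gamma d\zeta\|^2$. It fixes $\mathcal L$, and its largest eigenvalue on the orthogonal complement is $1-\kappa$. The operator $B$ vanishes on $\mathcal L$ and agrees with $B_0$ modulo $\mathcal L$. So its spectrum lies in $[0,1-\kappa]$ and contains $1-\kappa$, and its nonzero eigenvalues are semisimple. When $\kappa=0$, the eigenvalue 1 has the eigenvectors $\varphi-\Pi\varphi$ with $\varphi$ hidden. These form the tangent space of $\mathcal M$ at $\pi$.

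*c) The noise.* The empirical distribution obeys $\mu_{t+1}=\mu_t+(\delta_{X_t}-\mu_t)/(t+1)$. While $\mu_t$ stays near $\pi$, we have $\hat T=T(\mu_t)+O(1/t)$, and the acceptances change by $O(1/t)$ per step.

Fix $\tau>0$ and $\kappa<\gamma<1/2$. Put $t_k=\lceil t_0e^{k\tau}\rceil$, and let $\Phi$ be the time-$\tau$ flow of $\dot\mu=f(\mu)$. Apply (6) to the indicators of the states, and sum by parts. The Poisson solutions are Lipschitz in the acceptances. So, between $t_k$ and $t_{k+1}$, the accumulated deviation from the drift $f(\mu_t)/(t+1)$ is $O(1/t_k)$ plus a martingale with $O(t_k)$ increments of size $O(1/t_k)$.

Stop the process if it leaves a fixed neighbourhood of $\pi$. Whenever $\mu_{t_k}$ is close enough to $\pi$, the Azuma and Gronwall inequalities give

$$|\mu_{t_{k+1}}-\Phi(\mu_{t_k})|\le t_k^{-\gamma},\tag{12}$$

except with conditional probability at most $C\exp(-c\,t_k^{1-2\gamma})$. For large $t_0$ these probabilities add up to less than $1/2$.

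Every finite path of allowed and null movements has positive probability. Hence, for large $t_0$, the distribution $\mu_{t_0}$ can be placed as close as we wish to any prescribed one, with positive probability. It remains to choose this starting point and follow (12).

*d) The case $\kappa=0$.* Write $\mu=\nu+v$, with $\nu$ the nearest point of $\mathcal M$. By (11), $\Phi(\mu)=\nu+e^{\tau(B-1)}v+O(\varepsilon|v|)$. As $\tau\to\infty$, the exponential tends to a projection onto the tangent space of $\mathcal M$. Choosing first $\tau$ large and then $\varepsilon$ small, we get

$${\rm dist}(\Phi(\mu),\mathcal M)\le\tfrac12|v|,\qquad|\Phi(\mu)-\mu|\le C|v| .$$

Together with (12), this shows that $\mu_{t_k}$ converges to a point of $\mathcal M$, after a total displacement of at most $C'[{\rm dist}(\mu_{t_0},\mathcal M)+t_0^{-\gamma}]$.

Fix a point of $\mathcal M$ near $\pi$ but different from it, and start sufficiently close to that point. The limit is then some $\nu\ne\pi$. Since $\nu=\Lambda(s,A(\nu))$ for every $s$, we have $A(\nu)\ne A(\pi)$, which proves (10).

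*e) The case $0<\kappa<1/2$.* Take $\tau=1$ and $y_k=e^{\kappa k}(\mu_{t_k}-\pi)$. Equations (11) and (12) give

$$y_{k+1}=Uy_k+O\big(e^{-\kappa k}|y_k|^2+t_0^{-\gamma}e^{-(\gamma-\kappa)k}\big),\qquad U=e^{B-1+\kappa}.$$

By b), $U$ has bounded powers and fixes a unit vector $v$. Start with $|y_0-\varepsilon v|\le\varepsilon^2$ and $t_0^{-\gamma}\le\varepsilon^2$. The errors are summable, so for small $\varepsilon$ induction gives $|y_k-\varepsilon v|\le C\varepsilon^2$ for all $k$. Since $Bv\ne0$, also $\partial_\mu A\,v\ne0$. Hence $|A(\mu_{t_k})-A(\pi)|\ge c\,\varepsilon e^{-\kappa k}$, which proves (10). ∎

We now apply this to the Ising ferromagnet on an $L\times L$ periodic lattice, with $N=L^2$ spins and single-spin flips. Adding a null movement of constant probability, however small, does not change $\kappa$.

**Theorem 3.** *In a field equal to half the coupling, $\kappa=0$ for every $L\ge6$. In zero field, $\kappa\to0$ as $L\to\infty$.*

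*Proof.* In the field, the energy above the ground state is $2n_b+n_\downarrow$ in units of the coupling, where $n_b$ counts unsatisfied links and $n_\downarrow$ counts down spins. A flip changes $n_b$ by an even number. So the energy jump modulo 4 reveals the change of $n_\downarrow$, which is therefore a hidden potential. It is not a function of the energy: a $2\times4$ block of down spins has energy 32, and so has one down pair together with two isolated down spins.

In zero field, let $E=n_b$. Fix a large integer $n$ and consider $E\le12n+6$, with $L\to\infty$. Up to a global flip, such a state consists of connected clusters of down spins, of bounded size, by the edge-isoperimetric inequality [13]. A single spin costs 4, a pair costs 6, and a larger cluster costs at least 8.

Let $r$ be the number of clusters and $D=\lfloor E/4\rfloor-r\ge0$. Each cluster has of order $N$ positions, so the states with $D=0$ dominate:

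$$g(4k)\sim 2N^k/k!,\qquad g(4k+2)\sim4N^k/(k-1)! .$$

Besides single spins, a state with $D=1$ at $E=4k$ contains either two pairs or one cluster of cost 8. At $E=4k+2$ it contains three pairs, or a pair and a cluster of cost 8, or one cluster of cost 10. Counting these gives the following fractions of each level, with constants in $O(\cdot)$ independent of $n$:

- states with $D=1$ make up $O(n^3/N)$;
- those among them with a cluster of three or more spins make up $O(n^2/N)$;
- those with two pairs at $E=4k$ make up asymptotically $2k(k-1)(k-2)/N$;
- states with $D\ge2$ make up $o(1/N)$.

Let $\chi(r)=\max(0,1-|r-2n|/n)$. Put $\varphi=\chi(r)$ on the states considered which have $D=1$, and $\varphi=0$ on all others. Put $\omega=\chi(k)$ on the movements from $4k+2$ to $4k+4$, the opposite on their reverses, and zero otherwise. Thus $\Gamma\omega=\omega$.

Dropping a common factor, the conductance of a movement is $1/\max(g_i,g_j)$. Orient each movement so that it turns down a spin having $p$ down neighbours. Movements ending at $D\ge2$ contribute $o(1/N)$ to $\|d\varphi-\omega\|^2$. For the remaining ones there are three cases.

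a) If $p=0$, then $D$ is unchanged and $\omega=0$. Also $|d\varphi|\le1/n$, and $d\varphi=0$ unless $D=1$. At most $3n+1$ such movements end at a given state. They contribute $O(n^2/N)$ per level.

b) If $p=1$, then $r$ is unchanged. Starting from $4k$, we have $d\varphi=\omega=0$. Starting from $4k+2$, $D$ goes from 0 to 1, and $d\varphi=\omega=\chi(k)$. These movements contribute nothing.

c) If $p\ge2$, the flipped spin ends in a cluster of three or more spins. For $D=1$ this cluster is unique and has at most six spins. These movements contribute $O(n^2/N)$ per level.

Summing over levels, $\|(1-\Gamma)d\varphi\|^2\le\|d\varphi-\omega\|^2=O(n^3/N)$.

Now consider the triangle of levels $4k$, $4k+2$, $4k+4$, for $n\le k\le3n$. The circulation of $\omega-du$ around it is $\chi(k)$, for any $u\in\mathcal L$. The two sides meeting at $4k$ have total conductances at least 1. The third has total conductance at least $k^3/N$, because of the states with two pairs. Different triangles share no side, so the Cauchy–Schwarz inequality gives

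$$\|\omega-du\|^2\ge\sum_k\frac{\chi(k)^2}{2+N/k^3}\ge c\,\frac{n^4}{N}.$$

For large $n$ the same bound, with a smaller $c$, holds for $\|d\varphi-du\|^2$. Hence $\limsup_L\kappa\le C/n$, and $n$ is arbitrary. ∎

The slow mode just constructed lives at the end of the spectrum, which is where the violations reported in [4] were seen. Theorem 1 gives $t^{-1/2}$ errors for both of these models.

## IV – Visits × Potential Movements

Suppose we want $\sum_ib_i\theta_i$, with $\sum_ib_i=0$. To first order, this covers any entropy difference and any canonical average (1) of a function of the energy.

Give the competitor an ideal multicanonical run, with the exact weights from the start and the same profile $\rho$. Its estimate $\sum_ib_i\ln(V_i/w_i)$ has the error function

$$F(x)=b_i/\rho_i,\qquad x\in i .$$

The variance $\sigma^2(F)$ is also the smallest attainable by tuning the gain of a Wang–Landau recursion driven by the visits [7,8].

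The comparison uses control variates of the form $(1-P)G$ [14], with $G$ chosen by a Galerkin condition, as in [15].

**Lemma.** *Let $R$ have zero mean, and suppose $R'=R-(1-P)G$ is orthogonal to both $R$ and $G$. Then*

$$\sigma^2(R)=\sigma^2(R')+\sigma^2(R-R')+2(R',R').\tag{13}$$

*Consequently $\sigma^2(R')<\sigma^2(R)$, unless both vanish.*

*Proof.* The symmetric bilinear form associated with (4), evaluated on $R'$ and $R-R'=(1-P)G$, is $2(R',G)-(R',R-R')=(R',R')$. This gives (13). If $R'\ne0$ the inequality is strict, and if $R'=0$ then $\sigma^2(R')=0$. ∎

The fit (3) performs precisely such a correction.

**Theorem 4.** *For every finite system, every profile and every $b$, the estimate $\sum_ib_i\hat\theta_i$ of section II has an error function $R$ satisfying*

$$\sigma^2(R)=\sigma^2(F)-\sigma^2(F-R)-2(R,R).$$

*Its variance is strictly below $\sigma^2(F)$ whenever the latter is nonzero.*

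*Proof.* Let $\delta$ denote the error of an estimate. Because of (2), the normal equations of (3) read exactly

$$\sum_j\hat m_{ij}\big(\delta\theta_j-\delta\theta_i-\delta\ln T_{ij}+\delta\ln T_{ji}\big)=0 .$$

All errors are of order $t^{-1/2}$. Replacing $\hat m$ by its limit $m$ therefore costs $o(t^{-1/2})$.

Let $u$ solve $\sum_jm_{ij}(u_i-u_j)=b_i$. Multiplying the normal equations by $u_i$ and summing, we get

$$\sum_ib_i\,\delta\theta_i=\sum_{i,j}m_{ij}(u_j-u_i)\,\delta\ln T_{ij}+o(t^{-1/2}).$$

By (7), the error function on level $i$ is

$$R(x)=\sum_j\frac{m_{ij}}{\rho_i}(u_j-u_i)\Big(\frac{q_j(x)}{T_{ij}}-1\Big).$$

By (2), the ratio $m_{ij}/(\rho_iT_{ij})$ is the acceptance probability of $P$. Regarding $u$ as a function of the state, we thus have $R=F-(1-P)u$. Moreover $R$ has zero average on each level, so it is orthogonal to $F$ and $u$. The lemma applies. ∎

We turn to the size dependence. The microcanonical temperature is determined by $\ln[g(E+\Delta)/g(E)]$, for a fixed jump $\Delta>0$. We estimate this directly from (2), using the histograms of section II with the flat profile.

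Let $q_\pm(x)$ be the probability of proposing the jump $\pm\Delta$. Consider systems of size $N$, and fix $\beta$. Suppose that, for some constant $M$:

(i) $K\le MN$, and one movement changes $q_\pm$ by at most $M/N$;

(ii) the canonical averages $\langle q_\pm\rangle_\beta$ are at least $1/M$;

(iii) the canonical Metropolis chain at $\beta$ has spectral gap at least $1/(MN)$.

These conditions hold for the zero-field Ising ferromagnet on periodic hypercubic lattices of any dimension $d$, for every $0\le\beta<\beta_c$ and $\Delta=2,4,\dots,2d$. Condition (i) is immediate. Condition (ii) holds because each pattern of a spin and its neighbours has probability bounded below.

For (iii), Bauerschmidt and Dagallier [16] bound the inverse log-Sobolev constant, and hence the relaxation time in sweeps, by a function of $\beta$ and the susceptibility alone. The susceptibility is bounded uniformly in the volume for $\beta<\beta_c$ [17]. No assumption is made on the mixing of the flat histogram walk itself.

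**Theorem 5.** *Assume (i)–(iii), and let $E_0$ be a most probable energy at $\beta$. For large $N$, the asymptotic variances for estimating $\ln[g(E_0+\Delta)/g(E_0)]$ satisfy*

$$\sigma^2_{\rm BHM}\le C\,K\,\frac{\ln^3N}{\sqrt N},\qquad\sigma^2_{\rm visits}\ge c\,K,\tag{14}$$

*with positive constants depending only on $M$, $\beta$ and $\Delta$.*

*Proof.* In this proof the index $k$ refers to the energy $E_0+k\Delta$. Let $p_k$ be its canonical probability and $T_k^\pm=\langle q_\pm\rangle_k$. Let $\xi_\pm$ be $q_\pm$ minus its level average. Put $\epsilon=\ln N/\sqrt N$ and $\ell=\lfloor1/\epsilon\rfloor$.

*a) Concentration inside a level.* For a reversible chain with gap $\lambda$, a function changing by at most $a$ per movement deviates from its mean by more than $r$ with probability at most $6e^{-r\sqrt\lambda/(2a)}$ [18]. For $q_\pm$ in the canonical ensemble, this bound is $6e^{-cr\sqrt N}$.

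Call level $k$ regular if $p_k\ge N^{-3}$. Taking $r$ a large multiple of $\epsilon$, we find that on a regular level

$$\langle\xi_\pm^4\rangle_k\le C\epsilon^4,\qquad T_k^\pm\ge c .\tag{15}$$

*b) Smoothness along the energy axis.* Let $\mathbb E_k$ average over the movements $x\to y$ from $k$ to $k+1$, with weights $Q(x,y)$. Its marginals are

$$\mathbb E_kf(x)=\big\langle f\,(1+\xi_+/T_k^+)\big\rangle_k,\qquad\mathbb E_kf(y)=\big\langle f\,(1+\xi_-/T^-_{k+1})\big\rangle_{k+1}.\tag{16}$$

If both levels are regular, the densities in (16) are bounded. Taking $f=q_\pm$, and using (i) and (15), we get

$$|T^\pm_{k+1}-T^\pm_k|\le C\epsilon^2,\qquad|\xi_\pm(y)-\xi_\pm(x)|\le C\epsilon^2.\tag{17}$$

By (2), $p_{k+1}/p_k=e^{-\beta\Delta}T_k^+/T_{k+1}^-$. If $p_k\ge N^{-2}$, this relation and (15) show that both neighbours of $k$ are regular. Then (17) gives

$$|\ln p_{k+1}-2\ln p_k+\ln p_{k-1}|\le C\epsilon^2 .$$

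Since $p_0\ge1/(MN)$ is a maximum, it follows that $|\ln p_1-\ln p_0|\le C\epsilon^2$. Induction now gives $\ln(p_0/p_k)\le C\epsilon^2k^2$ for $0\le k\le\ell$. In particular $p_k\ge c\,p_0\ge N^{-2}$ throughout this range, as the induction requires.

*c) Two bounds for an arbitrary function $\varphi$.* Let $v_k$ be the variance of $\varphi$ on level $k$, and $D_k=\mathbb E_k(d\varphi)^2$. The canonical variance of $\varphi$ is at least $\sum_kp_kv_k$.

The canonical probability of any state is at most $p_0K\pi(x)$. So each canonical Metropolis conductance is at most $p_0K$ times the flat one. Condition (iii) then gives the first of the bounds

$$\sum_{k=0}^{\ell}v_k\le CNK\|d\varphi\|^2,\qquad\sum_{k=0}^{\ell-1}D_k\le CK\|d\varphi\|^2 .\tag{18}$$

The second holds because the total conductance between $k$ and $k+1$ is $\min(T_k^+,T_{k+1}^-)/K\ge c/K$.

*d) From the window to a single level.* Let $\xi$ be either $\xi_+$ or $\xi_-$, and let $\psi$ be $\varphi$ minus its level average. Put $z_k=\langle\xi\varphi\rangle_k=\langle\xi\psi\rangle_k$. By (15) and (16),

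$$z_k^2\le C\epsilon^2v_k,\quad\mathbb E_k[\xi(x)\psi(x)]=z_k+O(\epsilon^2\sqrt{v_k}),\quad\mathbb E_k[\xi(y)\psi(y)]=z_{k+1}+O(\epsilon^2\sqrt{v_{k+1}}).$$

Now apply $\mathbb E_k$ to the identity

$$\xi(y)\psi(y)-\xi(x)\psi(x)=[\xi(y)-\xi(x)]\psi(y)+\xi(x)\,d\varphi-\xi(x)\big[\langle\varphi\rangle_{k+1}-\langle\varphi\rangle_k\big].$$

The first term on the right gives $O(\epsilon^2\sqrt{v_{k+1}})$, by (17). The second gives $O(\epsilon\sqrt{D_k})$. In the third, $\mathbb E_k\xi(x)=O(\epsilon^2)$ by (16), and the bracket is a constant bounded by $\sqrt{D_k}+C\sqrt{v_k}+C\sqrt{v_{k+1}}$. Therefore

$$(z_{k+1}-z_k)^2\le C\epsilon^2D_k+C\epsilon^4(v_k+v_{k+1}).$$

Comparing each $z_k$ with the one of smallest modulus, and using (18), we obtain

$$\max_{0\le k\le\ell}z_k^2\le\frac2\ell\sum_{k=0}^\ell z_k^2+2\ell\sum_{k=0}^{\ell-1}(z_{k+1}-z_k)^2\le C\epsilon^3NK\|d\varphi\|^2.\tag{19}$$

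*e) The two variances.* By (7), the BHM error function is

$$R=K\big(1_0\,\xi_+/T_0^+-1_1\,\xi_-/T_1^-\big).$$

So (19) gives $(R,\varphi)^2\le C\epsilon^3NK\|d\varphi\|^2$. Choose $\varphi=(1-P)^{-1}R$, for which $\|d\varphi\|^2=(R,\varphi)$. Then $\sigma^2(R)\le2(R,\varphi)\le C\epsilon^3NK$, which is the first half of (14).

For the visits, $F=K(1_1-1_0)$. Every eigenvalue $\lambda\ne1$ of $P$ satisfies $(1+\lambda)/(1-\lambda)\ge(1+\lambda)/2$. Hence

$$\sigma^2(F)\ge\tfrac12\big(F,(1+P)F\big)\ge K\big[1-\min(T_0^+,T_1^-)\big]\ge KT_0^-\ge cK .\qquad∎$$

The gain requires counting **all** potential movements. Suppose the same ratio is computed by recording only the proposed movement, as in the transition counts of [5]. This adds to $R$ a martingale increment of variance at least $K\langle q_+(1-q_+)\rangle_0\ge K\langle q_+q_-\rangle_0\ge cK$. By (14) and the triangle inequality for standard deviations, the variance is then again at least of order $K$.

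## V – Improved Estimators

Other fits of the same histograms may do better than (3) on a particular system. Every one of them can itself be improved by looking one movement further. Define

$$q_{jk}(x)=\sum_{y\in j}Q(x,y)\,q_k(y),$$

which counts pairs of successive potential movements, first to level $j$ and then to level $k$. The symmetry of $Q$ gives the exact relation

$$g_i\langle q_{jk}\rangle_i=g_j\langle q_i\,q_k\rangle_j .\tag{20}$$

Relation (2) is only the sum of (20) over $k$.

To use the extra information, let $G_\alpha$ run over the functions $1_i\,q_j$, including $j=i$. Their span $W$ contains all functions of the energy. The quantities $Z_t[G_\alpha]$ of (5) can be accumulated from $q_j$, $q_{jk}$ and the current weights. For nearest-neighbour Ising models these counts are sums of local terms, or products of two such sums, so the work per flip stays bounded as $N$ grows.

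Call a BHM estimator $\hat\Psi$ **regular** if its error function is a linear combination of the functions (7), with coefficients which can be consistently estimated. This covers every consistent estimator which is a continuously differentiable function of $\hat T$. In particular it covers the direct iteration of (2) used in [1,2]. It also covers least squares fits to $\hat T$ with any weights having positive limits, including the best possible ones.

For such an estimator, $R=\sum_\alpha r_\alpha G_\alpha$, with estimates $\hat r\to r$. During the run of section II, also accumulate the empirical covariance matrix $\hat C$ of the $G_\alpha$, and

$$\hat S_{\alpha\alpha'}=\frac1{2t}\sum_{s<t}\big[G_\alpha(X_{s+1})-G_\alpha(X_s)\big]\big[G_{\alpha'}(X_{s+1})-G_{\alpha'}(X_s)\big].$$

With $\hat S^+$ the pseudo-inverse, output

$$\hat\Psi'=\hat\Psi-\sum_\alpha\hat\gamma_\alpha Z_t[G_\alpha],\qquad\hat\gamma=\hat S^{+}\hat C\,\hat r .\tag{21}$$

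No autocorrelation time has to be measured. This convenience of reversible chains was pointed out by Dellaportas and Kontoyiannis [14].

**Theorem 6.** *For every finite system and every regular BHM estimator with nonzero asymptotic variance, the estimator (21) is consistent and asymptotically Gaussian, with strictly smaller variance. The reduction is given by (13).*

*Proof.* By Theorem 1 and the martingale law of large numbers,

$$\hat S_{\alpha\alpha'}\to S_{\alpha\alpha'}=\big(G_\alpha,(1-P)G_{\alpha'}\big),\qquad(\hat C\hat r)_\alpha\to(G_\alpha,R).$$

The kernel of $S$ corresponds to the constant combinations of the $G_\alpha$. It is orthogonal to the vector $(G_\alpha,R)$, because $R$ has zero mean.

Almost surely every allowed movement is eventually performed. From then on $\hat S$ has exactly the same kernel as $S$, so $\hat S^+\to S^+$. Hence $\hat\gamma$ tends to a solution $\gamma$ of $\sum_{\alpha'}S_{\alpha\alpha'}\gamma_{\alpha'}=(G_\alpha,R)$.

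With $G=\sum_\alpha\gamma_\alpha G_\alpha$, this says that $R'=R-(1-P)G$ is orthogonal to $W$. Each $Z_t[G_\alpha]$ is of order $t^{-1/2}$, so $\hat\gamma$ may be replaced by $\gamma$ in (21). Theorem 1 gives the variance $\sigma^2(R')$. Both $R$ and $G$ belong to $W$, and the lemma applies. ∎

## VI – Conclusions

The exactness of relation (2) does not justify feeding its running estimates directly back into the acceptance rates. That rule can reinforce a bias inside the levels, and the number $\kappa$ measures how weakly the bias is damped. For the square lattice Ising model, the damping vanishes in a suitable field, and tends to zero with the lattice size in zero field.

Passing the estimates through the fit (3) removes this problem for every finite system and every profile of visits. With flow weights, the fit also has smaller variance than optimally tuned visit counting on the same chain. The growth of the BHM advantage with system size, anticipated in [2], is proved for the microcanonical temperature, with the factor $\sqrt N/\ln^3N$. Pairs of potential movements give a further strict gain over any regular use of the ordinary histograms.

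All these statements concern long runs on a given finite system. They do not bound the initial transient, or remove the slowing down at phase transitions. Theorem 2 shows failure with positive probability, without estimating that probability. Theorem 5 concerns neighbouring levels, in a region where the canonical dynamics is fast. Whether the gain also diverges for entropy differences across the whole spectrum, and how the gain of section V depends on $N$, remain open.
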